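\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openpb}[theorem]{Open problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Sharp one-sided estimates for nonlocal Bellman equations]{Sharp one-sided second derivative estimates\\ for nonlocal Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular the data of a Bellman equation of order $2s<2$ must be for its bounded solutions to be locally semiconcave. The known interior estimates use two derivatives of the source terms and of the kernels. We show that a Dini condition of order $2-2s$ on each of them is enough, with constants independent of $s\in(0,1)$, and that semiconcavity fails for every modulus that violates either condition. The same proof gives gradient bounds and one-sided Schauder estimates of every order up to two. We also treat obstacle problems, kernels that depend on the point, and equations built from arbitrary L\'evy operators added to a fractional Laplacian. The method is a maximum principle for divided differences whose nodes are the eigenvalues of a Hermitian matrix.
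\end{abstract}

\maketitle

\section{Introduction}

Solutions of convex integro-differential equations of order $2s<2$ can satisfy an upper bound on their second derivatives, although the two-sided theory of Caffarelli and Silvestre \cite{CS1,CS2} only reaches $C^{\max\{1,2s\}+\e}$. Cabr\'e, Dipierro, and Valdinoci \cite{CDV} proved an interior bound of this kind for Pucci-type equations made of affine transformations of the fractional Laplacian. Ros-Oton, Torres-Latorre, and Weidner \cite{RTW} extended it to general smooth kernels. Both works use the Bernstein technique, in which the equation is differentiated twice, and so they need two derivatives of the data. The purpose of this paper is to find the exact amount of regularity that is needed.

The simplest linear equation suggests the answer. If $u$ is a Schwartz function on the real line and $(-\Delta)^su=g$, then
\[
u''(x)=-(-\Delta)^{1-s}g(x)=c\int_0^\infty\frac{g(x+r)+g(x-r)-2g(x)}{r^{3-2s}}\,dr ,
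\]
with $c=c(s)>0$. Hence an upper bound $\omega(r)$ on the second differences of $g$ controls $u''$ from above as soon as $\omega(r)r^{2s-3}$ is integrable. This amounts to $2-2s$ derivatives of $g$, on one side only.

For second order nonlinear equations, such a gain of derivatives is usually obtained by perturbation from a $C^{2,\alpha}$ estimate. No such estimate is at our disposal for general Bellman equations of order $2s$. We will prove, by a direct argument, that the condition found above is nevertheless the right one for these equations, in every dimension.

\subsection{Bellman equations with Dini data}

Let $s\in(0,1)$ and let $K_s(y)=c_{n,s}|y|^{-n-2s}$ be the kernel of $(-\Delta)^s$ in $\R^n$. We consider
\begin{equation}\label{eq}
\sup_a\big(\LL_{K_a}u-g_a\big)=0\quad\text{in }B_1,\qquad
\LL_Ku(x):={\rm P.V.}\int_{\R^n}\big(u(x)-u(x+y)\big)K(y)\,dy,
\end{equation}
where $a$ runs over an arbitrary set of indexes and, for some $0<\lambda\le\Lambda$,
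\begin{equation}\label{ell}
K_a(y)=K_a(-y),\qquad \lambda K_s\le K_a\le\Lambda K_s .
\end{equation}
Solutions are understood in the viscosity sense; see Appendix~\ref{app}. The family $\{g_a\}$ is always assumed to be equicontinuous. This assumption is only qualitative.

First and second derivatives will be treated together, so we fix $k\in\{1,2\}$ and a unit vector $e$. We write
\[
\delta^1_hf(x):=f(x+h/2)-f(x-h/2),\qquad \delta_h^2f(x):=f(x+h)+f(x-h)-2f(x).
\]
An inequality for $\delta_h^kf$ holds \emph{in} a set if it holds whenever all the points involved lie in that set. A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$ such that $\omega(r)/r^k$ is nonincreasing.\footnote{This is no restriction. In a convex set, the least nonnegative nondecreasing upper bound $\omega_1(t)$ for $\delta^k_{te}f$ satisfies $\omega_1(mt)\le m^k\omega_1(t)$ for $m\in\mathbb N$. Hence $\sup_{\rho\ge1}\rho^{-k}\omega_1(\rho t)$ is a modulus lying between $\omega_1$ and $4\omega_1$.} With $r\vee t:=\max\{r,t\}$, we set
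\begin{equation}\label{dini}
[\omega]_t:=\int_0^1\frac{\omega(r\vee t)}{(r\vee t)^k}\,2s\,r^{2s-1}\,dr\quad\text{for }t\in[0,1],
\qquad\text{so that}\qquad
[\omega]_0=2s\int_0^1\frac{\omega(r)}{r^{k-2s}}\,\frac{dr}r .
\end{equation}
The function $[\omega]_t$ is nonincreasing in $t$ and at least $\omega(1)$, while $t^k[\omega]_t$ is nondecreasing. For $\omega(r)=r^k$ we have $[\omega]_t=1$, whatever the value of $s$.

We measure the data by two moduli $\omega$ and $\kappa$, with $\kappa(0^+)=0$. For every $a$ we assume that
\begin{equation}\label{hg}
\delta^k_{te}g_a\le\omega(t)\quad\text{in }B_1,\ \text{ for all }t>0,
\end{equation}
and
\begin{equation}\label{hK}
\int_{|y|>2\rho}\big|\delta^k_{\rho h}K_a(y)\big|\,dy\le\rho^{-2s}\kappa(|h|)\quad\text{for all }0<\rho\le1,\ 0<|h|\le1 .
\end{equation}
The following is our main result.

\begin{theorem}\label{main}
Assume \eqref{ell}, \eqref{hg}, and \eqref{hK}. Let $u\in L^\infty(\R^n)\cap C(B_1)$ be a viscosity solution of \eqref{eq}.

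Then, for all $x\in B_{1/2}$ and $t\in(0,1/2]$,
\begin{equation}\label{est}
\delta^k_{te}u(x)\le C\,t^k\Big([\omega]_t+\big(1+[\kappa]_t\big)\|u\|_{L^\infty(\R^n)}\Big),
\end{equation}
where $C$ depends only on $n$, $\lambda$, and $\Lambda$. In particular, if $[\omega]_0$ and $[\kappa]_0$ are finite, then
\begin{equation}\label{est0}
\partial_e^ku\le C\Big([\omega]_0+\big(1+[\kappa]_0\big)\|u\|_{L^\infty(\R^n)}\Big)\quad\text{in }B_{1/2},
\end{equation}
in the sense of distributions.
\end{theorem}

Neither of the two Dini conditions can be weakened.

\begin{theorem}\label{sharp}
Let $k=2$, or let $k=1$ and $s<1/2$. Let $\omega$ be any modulus with $[\omega]_0=\infty$.

Then, in each of the following situations, there is a bounded classical solution $u$ for which $\partial_e^ku$ is not bounded from above in any neighborhood of the origin.
\begin{enumerate}
\item[(i)] Equation \eqref{eq}, with any prescribed kernels satisfying \eqref{ell}, and with suitable uniformly bounded source terms such that $|\delta_h^kg_a|\le C\omega(|h|)$ for all $h\neq0$.
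\item[(ii)] A linear equation $\LL_Ku=g$ in $B_1$, with a suitable $g\in C^\infty(\overline B_1)$ and a suitable kernel $K$ satisfying \eqref{ell} and \eqref{hK} with $\lambda=1/2$, $\Lambda=2$, and $\kappa\le C\omega$.
\end{enumerate}
\end{theorem}

When $k=1$ and $s>1/2$, every modulus has $[\omega]_0<\infty$. We do not discuss optimality for $k=1$ and $s=1/2$.

Let us compare Theorem~\ref{main} with earlier work. Theorem~1.1 of \cite{CDV} concerns smooth solutions, the kernels $c_{n,s}|Ay|^{-n-2s}$, and source terms bounded in $W^{k,\infty}(B_1)$. It is the case of \eqref{est0} in which $\omega$ and $\kappa$ are multiples of $r^k$, including the independence of the constant on $s$. Theorem~1.1 of \cite{RTW} concerns viscosity solutions and kernels with $|y||\nabla K|+|y|^2|D^2K|\le CK$, and corresponds to $k=2$ and $\kappa(r)=Cr^2$. That paper also extends the Bernstein technique to parabolic equations and to further classes of operators. Mou \cite{Mou} proved semiconcavity for a class of equations in all of $\R^n$ by the Ishii--Lions method \cite{IL}; his equations may be degenerate, and the result does not rest on a smoothing effect. Two-sided Schauder estimates in $C^{2s+\alpha}$, for small $\alpha$, are due to Serra \cite{Se} and to Jin and Xiong \cite{JX}; see also \cite{CRT}.

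For data of class $C^\gamma$ with $0<\gamma<2$, both moduli are multiples of $r^\gamma$. Then \eqref{est} reads
\[
u(x+h)+u(x-h)-2u(x)\le C|h|^{\min\{\gamma+2s,\,2\}}\qquad\text{if }\gamma+2s\neq2 .
\]
Thus, from one side, the full gain of $2s$ derivatives holds up to order two, for all ellipticity constants. When $s>1/2$, solutions are semiconcave for data that are not even Lipschitz. Note also that \eqref{hg} involves only the direction $e$, as in the partial Schauder estimates of Dong and Kim \cite{DK} for second order linear equations, and that no other norm of $g_a$ enters \eqref{est}.

\subsection{Equations built from general L\'evy operators}

Our argument uses only the part $\lambda(-\Delta)^s$ that all the operators have in common. What is left can be any \emph{L\'evy operator}
\[
Lu(x)=-\tr\big(AD^2u(x)\big)-b\cdot\nabla u(x)-\int_{\R^n}\big(u(x+y)-u(x)-\nabla u(x)\cdot y\,\chi_{B_1}(y)\big)\,\nu(dy).
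\]
Here $A\ge0$ is a symmetric matrix, $b\in\R^n$, and $\nu\ge0$ is a measure on $\R^n\setminus\{0\}$, with
\[
\|L\|:=\tr A+|b|+\int\min\{1,|y|^2\}\,\nu(dy)<\infty .
\]
Let $E\subset\R^n$ be a linear subspace containing $e$, and let $\Delta_E$ be the Laplacian in the variables of $E$. Given $\lambda>0$ and L\'evy operators with $\|L_a\|\le\Lambda$, we consider
\begin{equation}\label{eqL}
\lambda(-\Delta_E)^su+\sup_a\big(L_au-g_a\big)=0\quad\text{in }U .
\end{equation}

\begin{theorem}\label{levy}
Let $u$ be bounded and uniformly continuous in $\R^n$, and a viscosity solution of \eqref{eqL}. Assume that \eqref{hg} holds in $U$, and let $t\in(0,1]$.

If $U=\R^n$, then, with an absolute constant $C_0$,
\begin{equation}\label{estRn}
\delta^k_{te}u\le C_0\,t^k\Big(\frac{[\omega]_t}\lambda+\|u\|_{L^\infty(\R^n)}\Big)\quad\text{in }\R^n .
\end{equation}

If $U=B_1$, and $\omega_0$ is a modulus such that $\delta_{re}^ku\le\omega_0(r)$ in $\R^n$ for all $r>0$, then
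\begin{equation}\label{estB}
\delta^k_{te}u(x)\le C\,t^k\Big(\frac{[\omega]_t}\lambda+\Big(1+\frac\Lambda\lambda\Big)[\omega_0]_t\Big)\quad\text{for all }x\in B_{1/2},
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

The constant in \eqref{estRn} depends neither on the dimension nor on $\Lambda$. The theorem covers measurable and nonsymmetric kernels $K_a\ge\lambda K_s$. For these, \eqref{estB} gives semiconcavity when the $g_a$ are bounded in $C^\gamma(B_1)$ and $u\in C^\gamma(\R^n)$ with $\gamma>2-2s$. It also covers parabolic equations, since the time derivative is a drift orthogonal to $E$, and equations such as $(-\Delta)^su+|\nabla u|=g$ in the supercritical range $s<1/2$.

To explain the proof, take $k=2$. Since the equation is convex, the second divided difference of $u$ at three points $x+h_0e$, $x+h_1e$, $x+h_2e$ is a subsolution in $x$. We regard $h_0,h_1,h_2$ as the eigenvalues of a traceless Hermitian matrix $H$. The resulting function $D_u(x,H)$ satisfies
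\begin{equation}\label{key}
\Delta_HD_u=\partial_e^2D_u
\end{equation}
for every smooth $u$, whether or not it solves an equation. So the fractional diffusion in the direction $e$ can be transferred to the eight-dimensional variable $H$. There we use a fractional potential as a barrier, and its size near $H=0$ is governed by the integral \eqref{dini}.

Maximum principles in three points are a classical route to semiconcavity; see \cite{IL}. The link between divided differences and Hermitian matrices is also known. It follows from the Hermite--Genocchi formula \cite{dB}, and is equivalent to Okounkov's observation that a diagonal entry of a random matrix with prescribed spectrum has a spline density; see Olshanski \cite{Ol}. In probabilistic terms, the three nodes perform a subordinated Dyson Brownian motion \cite{Dy}, and their repulsion produces the gain of derivatives. For $k=1$ this is a form of the reflection coupling of \cite{LR}. To our knowledge, \eqref{key} has not been used before in regularity theory for nonlinear equations.

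One may ask whether the common part could be any stable operator with symbol comparable to $|\xi|^{2s}$. The answer is negative.

\begin{proposition}\label{cyl}
Let $n=3$, $s<1/2$, $e=(1,1,1)/\sqrt3$, and $\lambda=\Lambda=1$. If $(-\Delta_E)^s$ is replaced in \eqref{eqL} by $\sum_{i=1}^3(-\partial_{x_i}^2)^s$, then \eqref{estRn} is false for every value of $C_0$.
\end{proposition}

The example uses drifts, and source terms that are controlled only in the direction $e$. It leaves the following question, which we have not been able to answer.

\begin{openpb}{\rm
Let $L_a$ be symmetric L\'evy operators whose symbols are uniformly comparable to $|\xi|^{2s}$, and let the $g_a$ be bounded in $C^\gamma(\R^n)$ with $2-2s<\gamma<2$. Are bounded solutions of $\sup_a(L_au-g_a)=0$ in $\R^n$ semiconcave?}
\end{openpb}

\subsection{Variable kernels and obstacle problems}

When the kernels depend on $x$, freezing them produces errors that contain $2s$ derivatives of $u$. Even for smooth kernels, the known estimates do not allow these errors to be differentiated twice. They do, however, give slightly more than the $2-2s$ derivatives required by Theorem~\ref{main}.

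\begin{theorem}\label{var}
Let $2-2s<\gamma<2$. Assume that $K_a(x,\cdot)$ satisfies \eqref{ell} for every $x\in B_1$ and that, for all $a$ and $\rho>0$, the function $(x,y)\mapsto\rho^{n+2s}K_a(x,\rho y)$ has norm at most $\Lambda$ in $C^\gamma\big(B_1\times(B_4\setminus\overline B_{1/4})\big)$. Let $u\in C(\R^n)\cap L^\infty(\R^n)$ be a viscosity solution of
\[
\sup_a\big(\LL_{K_a(x,\cdot)}u(x)-g_a(x)\big)=0\quad\text{in }B_1 .
\]

Then, in the sense of distributions,
\[
\partial^2_eu\le C\Big(\|u\|_{L^\infty(\R^n)}+\sup_a\|g_a\|_{C^\gamma(B_1)}\Big)\quad\text{in }B_{1/2},
\]
where $C$ depends only on $n$, $s$, $\gamma$, $\lambda$, and $\Lambda$.
\end{theorem}

This applies, for instance, to the kernels $c_{n,s}|A_a(x)y|^{-n-2s}$ with uniformly elliptic matrices $A_a$ bounded in $C^\gamma$.

Our last result allows an obstacle. It extends the estimates of \cite{CDV} for the fractional obstacle problem, as well as Theorem~1.2 of \cite{RTW}, where the obstacle is of class $C^{2+2s+\e}$.

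\begin{theorem}\label{obst}
Assume \eqref{ell}, \eqref{hg}, and \eqref{hK}. Let $\phi\in C(B_1)$ satisfy $\delta^k_{te}\phi\le C_\phi t^k$ in $B_1$ for all $t>0$, where $C_\phi\ge0$. Let $u\in L^\infty(\R^n)\cap C(B_1)$ be a viscosity solution of
\[
\max\Big\{\sup_a\big(\LL_{K_a}u-g_a\big),\ u-\phi\Big\}=0\quad\text{in }B_1 .
\]

Then, \eqref{est} holds with $[\omega]_t+C_\phi$ in place of $[\omega]_t$.
\end{theorem}

\subsection*{Organization of the paper}
Section~\ref{sec2} establishes identity \eqref{key} and constructs the barrier. Section~\ref{sec3} contains the maximum estimate on which all our bounds rest, together with the proof of Theorem~\ref{levy}. Theorems~\ref{main}, \ref{var}, and~\ref{obst} are proved in Section~\ref{sec4}. The counterexamples of Theorem~\ref{sharp} and Proposition~\ref{cyl} are given in Section~\ref{sec5}. Appendix~\ref{app} contains the one fact on viscosity solutions that we need.

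\section{Divided differences as functions of a matrix}\label{sec2}

From now on, $C_0$ denotes absolute constants. We will use the subordination formula
\begin{equation}\label{sub}
(-\Delta)^sf=\int_0^\infty\big(f-e^{\tau\Delta}f\big)\,\pi_s(d\tau),\qquad \pi_s(d\tau):=\frac{s}{\Gamma(1-s)}\,\frac{d\tau}{\tau^{1+s}},
\end{equation}
which holds in any Euclidean space. Note that
\begin{equation}\label{mass}
\int_0^\infty\min\{\tau,1\}\,\pi_s(d\tau)=\frac1{\Gamma(2-s)}\in[1,2].
\end{equation}

\subsection{The key identity}

Let $\HH$ be the real vector space of traceless Hermitian matrices of size $k+1$, with the Euclidean norm
\[
|H|^2:=\frac k{k+1}\tr H^2 .
\]
Its dimension is $3$ for $k=1$ and $8$ for $k=2$. We denote its Laplacian by $\Delta_H$, and by $P_\tau=e^{\tau\Delta_H}$ the convolution with its heat kernel. Let $h_0\le\dots\le h_k$ be the eigenvalues of $H$. The matrices with a multiple eigenvalue form a closed null set $\Sigma$. The function
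\[
Q(H):=\frac{k!}{(h_1-h_0)\cdots(h_k-h_{k-1})}
\]
is continuous from $\HH$ to $(0,\infty]$, homogeneous of degree $-k$, and infinite exactly on $\Sigma$.

For $H\notin\Sigma$, let $D_f(x,H)$ be $k!$ times the divided difference of $t\mapsto f(x+te)$ at $h_0,\dots,h_k$. With $f_j:=f(x+h_je)$, this means
\begin{equation}\label{D}
D_f=Q\,(f_1-f_0)\ \text{ if }k=1,\qquad
D_f=Q\Big(\frac{h_2-h_1}{h_2-h_0}\,f_0+\frac{h_1-h_0}{h_2-h_0}\,f_2-f_1\Big)\ \text{ if }k=2 .
\end{equation}
In both cases the coefficients add up to zero, and the only negative one is that of the \emph{base point} $x+h_{k-1}e$. Let $H_*:={\rm diag}(-\frac12,\frac12)$ if $k=1$, and $H_*:={\rm diag}(-1,0,1)$ if $k=2$. Then
\begin{equation}\label{Hstar}
D_f(x,tH_*)=t^{-k}\delta^k_{te}f(x).
\end{equation}

\begin{lemma}\label{lift}
We have $|h_j|\le|H|$ for all $j$. The function $Q$ is superharmonic in $\HH$, the function $P_1Q$ is locally bounded, and
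\begin{equation}\label{PQ}
P_\tau Q(tH_*)\le C_0\,(t\vee\sqrt\tau)^{-k}\quad\text{for all }t,\tau>0 .
\end{equation}
Moreover, if $f$ is bounded and uniformly continuous in $\R^n$, then
\begin{equation}\label{inter}
P_\tau D_f=e^{\tau\partial_e^2}D_f\quad\text{in }\R^n\times(\HH\setminus\Sigma),
\end{equation}
where $P_\tau$ acts on $H$ and $e^{\tau\partial_e^2}$ acts on $x$.
\end{lemma}

\begin{proof}
For a unit vector $v\in\mathbb C^{k+1}$, let $\ell_v(H):=v^*Hv=\tr(HV)$, where $V:=vv^*-\frac1{k+1}{\rm Id}\in\HH$. Since $\tr V^2=\frac k{k+1}$, the linear form $\ell_v$ has norm one. Taking $v$ to be an eigenvector gives $|h_j|\le|H|$.

Let $f$ be smooth, and bounded together with all its derivatives. By the Hermite--Genocchi formula \cite{dB}, $D_f(x,H)$ is the mean value of $\partial_e^kf(x+\sum_jt_jh_j\,e)$ over the simplex $\{t_j\ge0,\ \sum_jt_j=1\}$. If $v$ is uniformly distributed on the unit sphere of $\mathbb C^{k+1}$, then the squared moduli of its coordinates in an eigenbasis of $H$ are uniformly distributed on this simplex. Hence
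\[
D_f(x,H)=\int_{|v|=1}\partial_e^kf\big(x+\ell_v(H)e\big)\,dv ,
\]
where $dv$ is the uniform probability measure. As each $\ell_v$ has norm one, \eqref{key} and \eqref{inter} follow for such $f$.

Given $H_0\notin\Sigma$, choose such an $f$ equal to $-1$ near $h_{k-1}(H_0)e$ and to $0$ near the other points $h_j(H_0)e$. Near $H_0$ we then have $D_f(0,\cdot)=Q$ and $D_{\partial_e^2f}(0,\cdot)=0$. By \eqref{key}, $Q$ is harmonic outside $\Sigma$. At points of $\Sigma$ the mean value inequality is trivial, because $Q=\infty$ there. Thus $Q$ is superharmonic.

In particular $Q$ is locally integrable, and $P_\tau Q\le Q$ since the heat kernel is radial. By homogeneity, $Q$ is integrable against every Gaussian, so $P_1Q$ is locally bounded. For $t\le\sqrt\tau$, \eqref{PQ} follows from $P_\tau Q(tH_*)=\tau^{-k/2}P_1Q(tH_*/\sqrt\tau)$. For $t\ge\sqrt\tau$ it follows from $P_\tau Q(tH_*)\le Q(tH_*)=k!\,t^{-k}$.

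Finally, $|D_f|\le2\|f\|_{L^\infty}Q$. So \eqref{inter} extends to uniform limits of the functions considered above.
\end{proof}

Our hypotheses involve equally spaced points only. The next lemma passes to arbitrary nodes. For a modulus $\omega$ and $H\notin\Sigma$, define
\begin{equation}\label{Om}
\Omega_\omega(H):=\inf_{r>0}\ \omega(r)\big(Q(H)+r^{-k}\big).
\end{equation}

\begin{lemma}\label{nodes}
Let $f$ be continuous on the segment $I$ with endpoints $x+h_0e$ and $x+h_ke$, and let $\alpha,\beta\ge0$. If $\delta^k_{te}f\le\alpha+\beta t^k$ in $I$ for all $t>0$, then $D_f(x,H)\le\alpha Q(H)+\beta$.

Consequently, if $\delta^k_{te}f\le\omega(t)$ in $I$ for all $t>0$, then $D_f(x,H)\le\Omega_\omega(H)$.
\end{lemma}

\begin{proof}
For $k=1$ the first claim is immediate. For $k=2$ we may assume that $\beta=0$, after subtracting from $f$ the function $y\mapsto\beta(y\cdot e)^2/2$. Let $\ell$ be the affine function on $I$ that agrees with $f$ at the endpoints, and let $m:=\max_I(\ell-f)$. By \eqref{D}, $D_f\le mQ$. Suppose that $m>0$. Let $y$ be a maximum point and $t$ its distance to the nearest endpoint. One of the values $(\ell-f)(y\pm te)$ is zero and the other is at most $m$. Hence $\alpha\ge\delta^2_{te}f(y)\ge2m-m=m$.

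The second claim follows because $\omega(t)\le\omega(r)+\omega(r)r^{-k}t^k$ for all $r,t>0$.
\end{proof}

\subsection{A barrier in the space of matrices}

We call a function $F:\HH\setminus\Sigma\to[0,\infty)$ \emph{excessive} if it is lower semicontinuous and $P_\tau F\le F$ for all $\tau>0$. For such $F$, formula \eqref{sub} defines $(-\Delta_H)^sF\in[0,\infty]$ at every point outside $\Sigma$.

Nonnegative superharmonic functions in $\HH$ that are finite outside $\Sigma$ are excessive. So is $\Omega_\omega$. Indeed, it is an infimum of functions satisfying $P_\tau F\le F$, and it is continuous outside $\Sigma$, being a finite concave function of $Q\in(0,\infty)$.

\begin{lemma}\label{barrier}
For every modulus $\omega$ there is an excessive function $\Phi$ such that
\[
(-\Delta_H)^s\Phi\ge\Omega_\omega\ \text{ in }\{|H|\le1\}\setminus\Sigma
\qquad\text{and}\qquad
\Phi(tH_*)\le C_0[\omega]_t\ \text{ for all }t\in(0,1].
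\]
\end{lemma}

\begin{proof}
Let
\[
\Phi_1:=\int_0^1P_\tau\Omega_\omega\ s\tau^{s-1}\,d\tau\le\Omega_\omega .
\]
This function is excessive, by Fatou's lemma and the semigroup property. Fix $H\notin\Sigma$ and put $m(\tau):=P_\tau\Omega_\omega(H)$. Then $m$ is smooth and nonincreasing in $(0,\infty)$. Since $\Omega_\omega$ is excessive and continuous at $H$, we have $m(0^+)=\Omega_\omega(H)$. Also,
\[
(\Phi_1-P_\sigma\Phi_1)(H)=\int_0^1s\tau^{s-1}\int_\tau^{\tau+\sigma}|m'(r)|\,dr\,d\tau .
\]
We integrate against $\pi_s(d\sigma)$, use Tonelli's theorem, and discard the values $r>1$. This gives
\begin{equation}\label{b1}
(-\Delta_H)^s\Phi_1(H)\ge\int_0^1|m'(r)|\int_0^r\frac{s\tau^{s-1}(r-\tau)^{-s}}{\Gamma(1-s)}\,d\tau\,dr
=\Gamma(1+s)\big(\Omega_\omega-P_1\Omega_\omega\big)(H).
\end{equation}
Here $\Gamma(1+s)\ge1/2$. Moreover $P_1\Omega_\omega\le\omega(1)(P_1Q+1)\le C_0\,\omega(1)$ for $|H|\le1$.

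Next, let $\Phi_2:=(1+|H|^2)^{-1/2}$. Since $\dim\HH\ge3$, we have $-\Delta_H\Phi_2>0$ everywhere. Thus $\Phi_2$ is excessive and, with an absolute constant $c_0>0$,
\[
\Phi_2-P_\tau\Phi_2=\int_0^\tau P_\sigma(-\Delta_H\Phi_2)\,d\sigma\ge c_0\min\{\tau,1\}\quad\text{for }|H|\le1 .
\]
By \eqref{mass}, $(-\Delta_H)^s\Phi_2\ge c_0$ for $|H|\le1$. In view of \eqref{b1}, the function $\Phi:=2\Phi_1+C_0\,\omega(1)\Phi_2$ has the first required property if $C_0$ is large.

For the second one, take $r=t\vee\sqrt\tau$ in \eqref{Om} and use \eqref{PQ}. We get
\[
P_\tau\Omega_\omega(tH_*)\le C_0\,\frac{\omega(t\vee\sqrt\tau)}{(t\vee\sqrt\tau)^k}.
\]
Integrating in $\tau$ gives $\Phi_1(tH_*)\le C_0[\omega]_t$. Since $\omega(1)\le[\omega]_t$, the proof is complete.
\end{proof}

\section{A maximum estimate: proof of Theorem~\ref{levy}}\label{sec3}

Let $\Delta':=\Delta_E-\partial_e^2$ be the Laplacian of $E\cap e^\perp$; it is zero if $E=\R e$. We say that $u$ solves \eqref{eqL} \emph{with obstacle} $\phi$ if $u\le\phi$ in $U$, $u$ is a subsolution in $U$, and $u$ is a supersolution in $U\cap\{u<\phi\}$. This is also the meaning of the equation in Theorem~\ref{obst}. We assume that $\phi\in C(U)$ and $\delta^k_{te}\phi\le C_\phi t^k$ in $U$. The equation without obstacle is included by taking $\phi\equiv+\infty$ and $C_\phi=0$.

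\begin{proposition}\label{core}
Let $U$ be open and convex. Let $u$ be bounded and uniformly continuous in $\R^n$, and a solution of \eqref{eqL} with obstacle $\phi$. Let $\omega$ and $\omega_0$ be moduli such that $\delta^k_{te}g_a\le\omega(t)$ in $U$ and $\delta^k_{te}u\le\omega_0(t)$ in $\R^n$, for all $a$ and $t>0$.

Let $\vartheta\ge0$, and let $\psi\ge0$ be a smooth function, bounded together with its derivatives, such that
\begin{equation}\label{psi1}
\lambda(-\Delta')^s\psi+L_a\psi\ge-\vartheta\quad\text{in }U,\ \text{ for all }a .
\end{equation}
Assume that, for every $x\in\R^n$,
\begin{equation}\label{psi2}
\overline B_{1/4}(x)\subset U,\qquad\text{or}\qquad\psi(x)\ge1,\qquad\text{or}\qquad u\equiv0\ \text{ in }\overline B_{1/4}(x).
\end{equation}

Then, whenever $\psi(x)=0$ and $t\in(0,1]$,
\begin{equation}\label{coreest}
t^{-k}\delta^k_{te}u(x)\le C_\phi+C_0\Big(\omega_0(1)+\frac{[\omega]_t+\vartheta[\omega_0]_t}\lambda\Big).
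\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the comparison function.} Fix $\e>0$, and let $\Phi$ be given by Lemma~\ref{barrier} for the modulus $\omega+\vartheta\omega_0+\e r^k$. By \eqref{Om},
\begin{equation}\label{c1}
(-\Delta_H)^s\Phi\ge\Omega_\omega+\vartheta\,\Omega_{\omega_0}+\e\quad\text{in }\{|H|\le1\}\setminus\Sigma .
\end{equation}
Let $\widehat Q$ be obtained from $Q$ by replacing it, in the ball $\{|H|<1/4\}$, with its Poisson integral. Then $\widehat Q$ is superharmonic in $\HH$, it is harmonic in that ball, and $0\le\widehat Q\le Q$; see \cite[Chapter~3]{AG}. In particular $\widehat Q(tH_*)\le C_0$ for all $t>0$. Define
\[
G(x,H):=C_\phi+\lambda^{-1}\Phi(H)+\omega_0(1)\big(\widehat Q(H)+1\big)+\e Q(H)+\Omega_{\omega_0}(H)\,\psi(x).
\]
We claim that
\begin{equation}\label{claim}
D_u\le G\quad\text{in }\R^n\times(\HH\setminus\Sigma).
\end{equation}
Evaluating \eqref{claim} at $H=tH_*$ and letting $\e\searrow0$ gives \eqref{coreest}, by \eqref{Hstar} and Lemma~\ref{barrier}.

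\emph{Step 2: a maximum point.} Since $u$ is bounded and uniformly continuous, there is $C_\e$ such that $\delta^k_{te}u\le\e/2+C_\e t^k$ for all $t>0$. By Lemma~\ref{nodes},
\begin{equation}\label{c2}
D_u-G\le C_\e-\tfrac\e2Q\qquad\text{and}\qquad D_u\le\Omega_{\omega_0}\le\omega_0(1)(Q+1).
\end{equation}
The second inequality shows that $D_u\le G$ if $|H|\ge1/4$ or $\psi(x)\ge1$.

Suppose that $m:=\sup(D_u-G)>0$. By \eqref{c2}, $m$ is finite. Fix a smooth function $\xi$ with $0\le\xi\le1$, $\xi(0)=0$, and $\xi=1$ outside $B_1$. Given $\eta\in(0,m)$, choose $(x_1,H_1)$ at which $D_u-G>m-\eta$. The function
\begin{equation}\label{c3}
D_u(x,H)-G(x,H)-2\eta\,\xi(x-x_1)
\end{equation}
is upper semicontinuous. It can exceed $m-\eta$ only on the set $\{|x-x_1|\le1,\ |H|\le1/4,\ Q\le2C_\e/\e\}$, which is a compact subset of $\R^n\times(\HH\setminus\Sigma)$. Hence it attains a positive global maximum at some $(x_0,H_0)$.

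At this point $D_u>G\ge0$. Therefore $|H_0|<1/4$, $\psi(x_0)<1$, and $u$ does not vanish identically in $\overline B_{1/4}(x_0)$, a ball that contains all the points $x_0+h_je$. By \eqref{psi2}, this ball lies in $U$. Moreover $u<\phi$ at the base point, since otherwise \eqref{D} and Lemma~\ref{nodes} would give $D_u\le D_\phi\le C_\phi\le G$ at $(x_0,H_0)$.

\emph{Step 3: the contradiction.} Set
\[
w:=D_u(\cdot,H_0),\qquad\varphi:=\Omega_{\omega_0}(H_0)\,\psi+2\eta\,\xi(\cdot-x_1).
\]
Then $w-\varphi$ has a global maximum at $x_0$. By Lemma~\ref{nodes}, $D_{g_a}(x_0,H_0)\le\Omega_\omega(H_0)$ for all $a$. So Lemma~\ref{visc} yields, for every $\sigma>0$,
\begin{equation}\label{c4}
\inf_aL_a\varphi(x_0)+\lambda\int_0^\sigma(\varphi-e^{\tau\Delta_E}\varphi)(x_0)\,\pi_s(d\tau)+\lambda\int_\sigma^\infty(w-e^{\tau\Delta_E}w)(x_0)\,\pi_s(d\tau)\le\Omega_\omega(H_0).
\end{equation}
By \eqref{inter}, $e^{\tau\Delta_E}w(x_0)=e^{\tau\Delta'}P_\tau D_u(x_0,H_0)$. The operator $e^{\tau\Delta'}P_\tau$ averages over $(x,H)$, and the function \eqref{c3} is largest at $(x_0,H_0)$. Since $\widehat Q$, $Q$, and $\Omega_{\omega_0}$ are excessive and $\psi\ge0$, it follows that
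\[
(w-e^{\tau\Delta_E}w)(x_0)\ge\lambda^{-1}(\Phi-P_\tau\Phi)(H_0)+(\varphi-e^{\tau\Delta'}\varphi)(x_0).
\]
We insert this in \eqref{c4} and let $\sigma\searrow0$, using monotone convergence for the term with $\Phi$. The result is
\[
(-\Delta_H)^s\Phi(H_0)+\inf_a\big(\lambda(-\Delta')^s\varphi+L_a\varphi\big)(x_0)\le\Omega_\omega(H_0).
\]
By \eqref{psi1}, the infimum is at least $-\vartheta\,\Omega_{\omega_0}(H_0)-C\eta$, with $C$ independent of $\eta$. Together with \eqref{c1}, this gives $\e\le C\eta$, which is false for small $\eta$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levy}]
If $U=\R^n$, apply Proposition~\ref{core} with $\psi\equiv0$, $\vartheta=0$, and the constant modulus $\omega_0=4\|u\|_{L^\infty(\R^n)}$.

If $U=B_1$, take a smooth $\psi\ge0$ equal to $0$ in $B_{1/2}$ and to $1$ outside $B_{3/4}$. By \eqref{sub} and \eqref{mass}, condition \eqref{psi1} holds with $\vartheta=C(n)(\lambda+\Lambda)$. Since $\omega_0(1)\le[\omega_0]_t$, we obtain \eqref{estB}.
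\end{proof}

\section{Interior estimates for bounded solutions}\label{sec4}

\subsection{Proofs of Theorems~\ref{main} and~\ref{obst}}

The right-hand side of \eqref{coreest} still contains a modulus of $u$. We remove it by a truncation and by the classical absorption argument for scaled estimates, which is also used in \cite{CDV}. Some care is needed to keep the constants bounded as $s\searrow0$.

In this subsection $C$ depends only on $n$, $\lambda$, and $\Lambda$. Let $M:=\|u\|_{L^\infty(\R^n)}$; we may assume that $|u|\le M$ everywhere. Given $t_0>0$, set
\begin{equation}\label{S}
S(x):=\sup_{t\ge0}\frac{\delta^k_{te}u(x)}{(t\vee t_0)^k}\in\big[0,\,4Mt_0^{-k}\big].
\end{equation}

\begin{lemma}\label{step}
Let the hypotheses of Theorem~\ref{main} or~\ref{obst} hold with $B_5$ in place of $B_1$, and let $t_0\le1$. Then, for every $\eta>0$,
\[
S(0)\le C_\eta\Big(C_\phi+[\omega]_{t_0}+\big(1+[\kappa]_{t_0}\big)M\Big)+\eta\sup_{B_5}S,
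\]
where $C_\eta$ depends only on $\eta$, $n$, $\lambda$, and $\Lambda$.
\end{lemma}

\begin{proof}
Take a smooth $\zeta$ with $0\le\zeta\le2$, $\zeta=0$ in $B_3$, and $\zeta=2$ outside $B_4$. Let
\[
v:=\min\{u-M+M\zeta,\ 0\}.
\]
Then $v$ is continuous, $-2M\le v\le0$, $v=u-M$ in $B_3$, and $v=0$ outside $B_4$. We will apply Proposition~\ref{core} to $v$, with $U=B_1$, $E=\R^n$, and $L_a:=\LL_{K_a}-\lambda(-\Delta)^s$. These are L\'evy operators by \eqref{ell}.

\emph{The source terms.} The function $f:=u-M-v$ vanishes in $B_3$, and $|f|\le2M$. Hence $v$ solves the equation in $B_1$ with obstacle $\phi-M$ and source terms $g_a+K_a*f$. By \eqref{ell} and \eqref{hK} with $\rho=1$, in $B_1$ we have
\[
|K_a*f|\le CM,\qquad|\delta_h^k(K_a*f)|\le2M\kappa(|h|)\quad\text{for }|h|\le1 .
\]
Thus the new source terms satisfy \eqref{hg} with the modulus $\widetilde\omega(r):=\omega(r)+2M\kappa(r)+CMr^k$. They are equicontinuous because $\kappa(0^+)=0$. For $k=2$ this uses the elementary inequality $|F(x+h)-F(x)|\le\frac2m\sup|F|+m\sup|\delta^2_hF|$, where $m\in\mathbb N$ and the suprema are taken in the segment from $x$ to $x+mh$.

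\emph{A modulus for $v$.} Let $S_*:=\sup_{B_5}S$ and $t\le1$. If $v$ vanishes at the base point of $\delta^k_{te}v(x)$, then $\delta^k_{te}v(x)\le0$. Otherwise the base point lies in $B_4$, so that $x\in B_5$, and $\delta^k_{te}v(x)\le\delta^k_{te}(u+M\zeta)(x)$. For $t>1$ we simply use $\delta^k_{te}v\le4M$. Therefore $\delta^k_{te}v\le\omega_0(t)$ in $\R^n$, for the modulus
\[
\omega_0(t):=\min\big\{4M,\ S_*(t\vee t_0)^k\big\}+CMt^k .
\]
Splitting the integral in \eqref{dini} at any $\rho\in(0,1)$, we find
\begin{equation}\label{split}
[\omega_0]_{t_0}\le\rho^{2s}S_*+CM\rho^{-k}.
\end{equation}

\emph{The cutoff.} Take $\psi\in C^\infty_c(B_6)$ with $\psi\ge0$, $\psi=0$ in $B_{1/2}$, and $\psi=1$ in $\overline B_5\setminus B_{3/4}$. Then \eqref{psi2} holds for $v$. If $x\in B_1$ and $|y|>7$, then $\psi(x+y)=0\le\psi(x)$. So, for every symmetric L\'evy measure $\nu$ and $x\in B_1$,
\[
{\rm P.V.}\int\big(\psi(x)-\psi(x+y)\big)\,\nu(dy)\ge-C\int_{|y|\le7}|y|^2\,\nu(dy).
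\]
Since $c_{d,s}\le C(d)\,s(1-s)$ in each dimension $d$, condition \eqref{psi1} holds with $\vartheta=Cs$.

\emph{Conclusion.} Proposition~\ref{core} gives $\delta^k_{te}u(0)\le t^kF(t)$ for $t\le1$, where
\[
F(t):=C_\phi+C\big(M+[\widetilde\omega]_t+s[\omega_0]_t\big).
\]
As $F$ is nonincreasing and $t^kF(t)$ is nondecreasing, we have $t^kF(t)\le(t\vee t_0)^kF(t_0)$. Hence $S(0)\le F(t_0)+4M$. By \eqref{split}, the coefficient of $S_*$ in this bound is at most $Cs\rho^{2s}\le C/\log(1/\rho)$. It is smaller than $\eta$ for a choice of $\rho$ that does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{obst}]
Fix $t_0\in(0,1/2]$, define $S$ by \eqref{S}, and let
\[
A:=C_\phi+[\omega]_{t_0}+(1+[\kappa]_{t_0})M,\qquad d(x):=1-|x|.
\]
Given $x_0\in B_1$, put $R:=d(x_0)/10$. We claim that
\begin{equation}\label{scaled}
R^kS(x_0)\le C_\eta A+\eta R^k\sup_{B_{5R}(x_0)}S .
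\end{equation}
If $t_0>R$, this follows from \eqref{S}. If $t_0\le R$, consider $u(x_0+R\,\cdot)$. It solves an equation of the same form in $B_5$. Its kernels $R^{n+2s}K_a(R\,\cdot)$ satisfy \eqref{ell} and \eqref{hK} with the same $\kappa$, its obstacle constant is $R^kC_\phi$, and its source terms have the modulus $\omega_R(r):=R^{2s}\omega(Rr)$. A change of variables gives $[\omega_R]_{t_0/R}\le R^k[\omega]_{t_0}$. Also $[\kappa]_{t_0/R}\le[\kappa]_{t_0}$. So \eqref{scaled} follows from Lemma~\ref{step}, used with $t_0/R$ in place of $t_0$.

The quantity $N:=\sup_{B_1}d^kS$ is finite by \eqref{S}. Since $d\ge d(x_0)/2$ in $B_{5R}(x_0)$, inequality \eqref{scaled} gives $N\le10^kC_\eta A+2^k\eta N$. With $\eta=1/8$ we get $N\le CA$. Hence $\delta^k_{t_0e}u(x)\le t_0^kS(x)\le CAt_0^k$ for $x\in B_{1/2}$. This is \eqref{est}, with the additional term $C_\phi$ in the presence of an obstacle. Letting $t_0\searrow0$ gives \eqref{est0}.
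\end{proof}

\subsection{Proof of Theorem~\ref{var}}

We use two known estimates for kernels satisfying \eqref{ell}.
\begin{itemize}
\item \cite[Theorem~1.3(b)]{Se}. Let $\alpha>0$ be small, depending on $n,s,\lambda,\Lambda$, with $2s+\alpha\notin\mathbb N$. Assume that, for all $r>0$,
\[
\int_{B_{2r}\setminus B_r}|K_a(x,y)-K_a(x',y)|\,dy\le C\,\frac{|x-x'|^\alpha}{r^{2s}},\qquad
[K_a(x,\cdot)]_{C^\alpha(\R^n\setminus B_r)}\le\frac C{r^{n+2s+\alpha}} .
\]
Then every viscosity solution $u\in C(\R^n)\cap L^\infty(\R^n)$ of the Bellman equation in $B_1$ is classical, and $\|u\|_{C^{2s+\alpha}(B_{1/2})}\le C(\|u\|_{L^\infty(\R^n)}+\sup_a\|g_a\|_{C^\alpha(B_1)})$.
\item \cite[Theorem~12.1]{CS1}. If $|w|\le1$ in $\R^n$, and $\inf_K\LL_Kw\le1$ and $\sup_K\LL_Kw\ge-1$ in $B_1$, where $K$ ranges over the kernels satisfying \eqref{ell}, then $\|w\|_{C^\alpha(B_{1/2})}\le C$. Here $\alpha>0$ and $C$ depend only on $n,s,\lambda,\Lambda$.
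\end{itemize}

\begin{proof}[Proof of Theorem~\ref{var}]
Constants may now depend on $s$ and $\gamma$. We normalize so that $\|u\|_{L^\infty(\R^n)}+\sup_a\|g_a\|_{C^\gamma(B_1)}\le1$. By scaling and covering, it is enough to prove the bound in a small ball $B$ centered at the origin. We will shrink $B$ a fixed number of times.

By the first result above, $\|u\|_{C^{2s+\alpha}(B_{1/2})}\le C$. For $z\in B_1$ and $x\in B$, let
\[
T_a(z,x):=\LL_{K_a(z,\cdot)}u(x)=-\frac12\int_{\R^n}\delta_y^2u(x)\,K_a(z,y)\,dy .
\]
Since $\int|\delta_y^2u(x)|\,|y|^{-n-2s}\,dy\le C$, we have
\begin{equation}\label{Tz}
\|T_a(\cdot,x)\|_{C^\gamma(B_1)}\le C .
\end{equation}
The idea is to treat the point $z$ as an additional index. Suppose that the functions $R_{a,z}$ satisfy
\begin{equation}\label{R}
T_a(z,x)-T_a(x,x)\le R_{a,z}(x)\quad\text{and}\quad R_{a,z}(z)=0\qquad\text{for }x,z\in B .
\end{equation}
Then $u$ solves
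\begin{equation}\label{frozen}
\sup_{a,\ z\in B}\Big(\LL_{K_a(z,\cdot)}u-g_a-R_{a,z}\Big)=0\quad\text{in }B .
\end{equation}
Indeed, each term is nonpositive by \eqref{R}, and the choice $z=x$ returns the original equation. The kernels in \eqref{frozen} do not depend on $x$, and they satisfy \eqref{hK} with $\kappa(r)=Cr^{\min\{\gamma,k\}}$.

If $s>1/2$, we may assume that $\gamma<1$. By \eqref{Tz} we can take $R_{a,z}(x)=C|x-z|^\gamma$. Theorem~\ref{main} with $k=2$ then concludes the proof.

Let now $s\le1/2$, so that $\gamma>1$. We first take $R_{a,z}(x)=C|x-z|$. Theorem~\ref{main} with $k=1$, used in all directions, bounds the Lipschitz norm of $u$ in a smaller ball. Let $\chi$ be a smooth cutoff supported in this ball and equal to $1$ near the origin. Near the origin, $\chi u$ solves an equation of the form \eqref{frozen} with uniformly Lipschitz source terms, since the kernels satisfy \eqref{hK} with $k=1$ and $\kappa(r)=Cr$. The difference quotients of $\chi u$ are bounded in $\R^n$. After scaling, they satisfy the hypotheses of the second result above. Hence $\|u\|_{C^{1+\alpha}(B)}\le C$, where we may assume that $\alpha<2s$ and $2-2s+\alpha\le\gamma$.

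Set $\beta:=1+\alpha-2s\in(0,1)$, and shrink the support of $\chi$ so that $\|\chi u\|_{C^{1+\alpha}(\R^n)}\le C$. Then
\[
|\delta_y^2(\chi u)(x)-\delta_y^2(\chi u)(x')|\le C|y|^\alpha\min\{|y|,|x-x'|\}.
\]
The integral of this bound against $|\nabla_zK_a(z,y)|\le C|y|^{-n-2s}$ is at most $C|x-x'|^\beta$. The contribution of $(1-\chi)u$ to $\nabla_zT_a(z,x)$ is $-\int((1-\chi)u)(y)\,\nabla_zK_a(z,y-x)\,dy$. Near the origin it is bounded in $C^{\gamma-1}$ as a function of $x$, and $\gamma-1\ge\beta$. Thus $\|\nabla_zT_a(z,\cdot)\|_{C^\beta(B)}\le C$. Together with \eqref{Tz}, this shows that \eqref{R} holds with
\[
R_{a,z}(x):=(\nabla_zT_a)(z,z)\cdot(z-x)+C|x-z|^{1+\beta},
\]
where the gradient is taken in the first variable. Now $\delta^2_h(g_a+R_{a,z})\le C|h|^{1+\beta}$, and $1+\beta=2-2s+\alpha>2-2s$. Theorem~\ref{main} with $k=2$, applied to \eqref{frozen}, finishes the proof.
\end{proof}

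\section{Counterexamples}\label{sec5}

\subsection{Optimality of the Dini conditions}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We have $0<2s<k$. Let $N_j:=2^j$ for $j\ge0$. The condition $[\omega]_0=\infty$ is equivalent to $\sum_j\omega(1/N_j)N_j^{k-2s}=\infty$. It is preserved if we replace $\omega$ by the modulus $\min\{\omega(r),r^{k-2s}\}$. So we assume that $\omega(r)\le r^{k-2s}$.

Let $\overline\omega$ be the least concave majorant of $z\mapsto\omega(z^{1/k})$ on $[0,1]$. It is nondecreasing. Since $\omega(z^{1/k})\le\omega(r)(1+z/r^k)$, we have $\omega(r)\le\overline\omega(r^k)\le2\omega(r)$ for $r\le1$. Interpolate $\overline\omega$ linearly between the points $N_j^{-k}$, and extend the result by a constant for $z\ge1$. This function is concave, nondecreasing, and tends to zero at the origin. Hence it equals $\sum_ja_j\min\{1,N_j^kz\}$ for some $a_j\ge0$. Thus
\begin{equation}\label{aj}
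\sum_ja_j\min\{1,(N_jr)^k\}\le2\omega(r)\quad\text{for all }r>0,
\end{equation}
and the sum is at least $\omega(r)$ when $r=1/N_i$. In particular $a_j\le2N_j^{2s-k}$, and
\[
\infty=\sum_i\omega(1/N_i)N_i^{k-2s}\le\sum_ja_j\sum_i\min\{1,(N_j/N_i)^k\}N_i^{k-2s}\le C\sum_ja_jN_j^{k-2s}.
\]

Let $c_j(x):=\cos(N_j\,x\cdot e-k\pi/2)$, and consider
\[
w:=\sum_{j\ge j_0}A_jc_j,\qquad\text{where }\ C^{-1}a_jN_j^{-2s}\le A_j\le Ca_jN_j^{-2s}.
\]
Since $A_j\le CN_j^{-k}$, we have $w\in C^\beta(\R^n)$ for every $\beta<k$. On the other hand,
\[
\partial_e^ke^{\tau\Delta}w(0)=\sum_{j\ge j_0}A_jN_j^k\exp(-\tau N_j^2)\to+\infty\quad\text{as }\tau\searrow0 .
\]
As $w$ is bounded, $\partial_e^kw$ cannot be bounded from above near the origin. Recall also that, if $K$ satisfies \eqref{ell}, then $\LL_Kc_j=m_{K,j}c_j$, where
\[
m_{K,j}:=\int_{\R^n}\big(1-\cos(N_j\,y\cdot e)\big)K(y)\,dy\in[\lambda N_j^{2s},\Lambda N_j^{2s}].
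\]

(i) Take $j_0=0$, $A_j:=a_jN_j^{-2s}$, $u:=w$, and $g_a:=\LL_{K_a}w=\sum_jA_jm_{K_a,j}c_j$. Then \eqref{eq} holds. The coefficients of this series are at most $\Lambda a_j$. So the $g_a$ are uniformly bounded and equicontinuous, and $|\delta_h^kg_a|\le8\Lambda\,\omega(|h|)$ by \eqref{aj}.

(ii) Take an even function $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and $\chi\in C^\infty_c(B_3)$ with $\chi=1$ in $B_2$. With $p_j:=10(j+1)e$, let $\eta_j:=\eta(\cdot-p_j)+\eta(\cdot+p_j)$ and $\chi_j:=\chi(\cdot-p_j)+\chi(\cdot+p_j)$. Define
\[
K(y):=K_s(y)+\sum_{j\ge j_0}a_j\,\eta_j(y)\cos(N_j\,y\cdot e),\qquad f:=\sum_{j\ge j_0}\chi_jc_j .
\]
The kernel $K$ is even. Since $a_j$ decays exponentially in $j$, we have $\frac12K_s\le K\le2K_s$ if $j_0$ is large. By \eqref{aj}, $\int|\delta^k_h(K-K_s)|\le C\omega(|h|)$. Since $r^k\le\omega(r)/\omega(1)$ for $r\le1$, condition \eqref{hK} holds with $\kappa=C\omega$.

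The function $f$ is smooth and bounded, and it vanishes in $B_7$. If $x\in B_1$ and $\eta_j(y)\ne0$, then $f(x+y)=c_j(x+y)$. Using that $\eta_j$ is even, we obtain
\[
\LL_Kf=(-\Delta)^sf-\sum_{j\ge j_0}a_j\beta_jc_j\quad\text{in }B_1,\qquad
\beta_j:=\int_{\R^n}\eta_j(y)\cos^2(N_j\,y\cdot e)\,dy .
\]
The numbers $\beta_j$ are positive and tend to $1$. Choose $A_j:=a_j\beta_j/m_{K,j}$ and $u:=w+f$. Then $\LL_Ku=(-\Delta)^sf$ in $B_1$, and this function is smooth in $B_7$. Since $u=w$ near the origin, the proof is complete.
\end{proof}

\subsection{An operator with singular L\'evy measure}

\begin{proof}[Proof of Proposition~\ref{cyl}]
Write $\mathcal C:=\sum_i(-\partial_{x_i}^2)^s$ and $x':=x-(x\cdot e)e$. Let $\mu(x)$ be $\sqrt3$ times the median of $x_1,x_2,x_3$. This function is Lipschitz, vanishes on the coordinate axes, and satisfies $\mu(x+te)=\mu(x)+t$. Let $\mu_\e$ be its mollification at scale $\e\in(0,1)$, and define
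\[
W(x):=\frac{\exp(i\mu_\e(x))}{1+\e^2|x'|^2}.
\]
Then $W(x+te)=\exp(it)W(x)$, and $W$ is smooth with bounded derivatives. It is bounded and Lipschitz uniformly in $\e$, and it tends to $1$ on the coordinate axes as $\e\searrow0$. Since $s<1/2$, dominated convergence gives $\mathcal CW(0)\to0$ as $\e\searrow0$. For fixed $\e$, it also gives $\mathcal CW(x)\to0$ as $|x'|\to\infty$.

Given $\eta>0$, fix $\e$ such that $|\mathcal CW(0)|<\eta$. The set $Z:=\{z\in e^\perp:|\mathcal CW(z)|\ge\eta\}$ is compact and does not contain the origin. At $z\in Z$ we have $\partial_eW/W=i$, while $z\cdot\nabla W/W$ has negative real part. So there are vectors $b_z\in\R^3$, bounded uniformly in $z\in Z$, with $b_z\cdot\nabla W(z)=\mathcal CW(z)$. Set $b_z:=0$ for $z\in e^\perp\setminus Z$.

Let $u:={\rm Re}\,W$ and $F_z:=\mathcal Cu-b_z\cdot\nabla u$. The functions $F_z$ have a common Lipschitz constant $C_1$, and $t\mapsto F_z(z+te)$ is a sinusoid of frequency one and amplitude at most $\eta$. Define
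\[
g_z(x):=F_z\big(z+(x\cdot e)e\big)+C_1|x'-z|.
\]
Then $g_z\ge F_z$, with equality when $x'=z$. Therefore
\[
\mathcal Cu+\sup_{z\in e^\perp}\big(-b_z\cdot\nabla u-g_z\big)=0\quad\text{in }\R^3,\qquad\delta^k_{te}g_z\le\eta\min\{2,t\}^k,\qquad\sup_{\R^3}\partial_e^ku=1 .
\]
The function $u_N:=N^{-2s}u(N\cdot)$ solves the same equation with source terms $g_z(N\cdot)$ and drifts $N^{2s-1}b_z$. The drifts have norm at most $1$ when $N$ is large. The modulus $\omega(r)=\eta\min\{2,Nr\}^k$ satisfies $[\omega]_0\le C_s\eta N^{k-2s}$, with $C_s$ depending only on $s$. If \eqref{estRn} were true, letting $t\searrow0$ would give
\[
N^{k-2s}\le C_0\big(C_s\eta N^{k-2s}+1\big)
\]
for all large $N$. This is false if $\eta<1/(C_0C_s)$.
\end{proof}

\appendix

\section{A lemma on viscosity solutions}\label{app}

We use the definition of \cite{CS1}. Write the equation as $\sup_a(M_au-g_a)=0$, where the $M_a$ are L\'evy operators with $\sup_a\|M_a\|<\infty$. For \eqref{eqL}, $M_a=\lambda(-\Delta_E)^s+L_a$. Let $u$ be bounded in $\R^n$ and continuous in an open set $U$. We call $u$ a \emph{subsolution} in $U$ if the following holds. Whenever a $C^2$ function touches $u$ from above at $x$ in a ball $B_r(x)\subset U$, the function $\widetilde u$ obtained by replacing $u$ with it in $B_r(x)$ satisfies $\sup_a(M_a\widetilde u(x)-g_a(x))\le0$. \emph{Supersolutions} are defined by touching from below and reversing the inequality.

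The next lemma expresses the convexity of the equation. Its proof is the usual regularization argument; see \cite{CIL,CS1}.

\begin{lemma}\label{visc}
Let $u$ be bounded and uniformly continuous in $\R^n$. Given $z_*\in\R^n$ and finitely many $z_i\in\R^n$ and $\theta_i>0$, write $Tf:=\sum_i\theta_i\big(f(\cdot+z_i)-f(\cdot+z_*)\big)$ and $w:=Tu$. Assume that $u$ is a subsolution of \eqref{eqL} near each point $x_0+z_i$ and a supersolution near $x_0+z_*$, and that $Tg_a(x_0)\le c$ for all $a$. Let $\varphi$ be smooth and bounded together with its derivatives, and let $w-\varphi$ have a global maximum at $x_0$.

Then, for every $\sigma>0$,
\[
\inf_aL_a\varphi(x_0)+\lambda\int_0^\sigma(\varphi-e^{\tau\Delta_E}\varphi)(x_0)\,\pi_s(d\tau)+\lambda\int_\sigma^\infty(w-e^{\tau\Delta_E}w)(x_0)\,\pi_s(d\tau)\le c .
\]
\end{lemma}

\begin{proof}
The operator $Jf:=\lambda\int_\sigma^\infty(f-e^{\tau\Delta_E}f)\,\pi_s(d\tau)$ is bounded in the supremum norm. The operators $M_a':=M_a-J$ are L\'evy operators, with $\sup_a\|M_a'\|<\infty$. We must show that
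\begin{equation}\label{goal}
\inf_aM'_a\varphi(x_0)+Jw(x_0)\le c .
\end{equation}

Let $u^\e(x):=\max_y\{u(y)-|x-y|^2/\e\}$ and $u_\e:=-(-u)^\e$. Both functions converge uniformly to $u$ as $\e\searrow0$. The first is semiconvex and the second is semiconcave, so they have second order Taylor expansions almost everywhere. Let $x$ be such a point for $u^\e$, and let $y$ attain the maximum. Then $|x-y|\le C\sqrt\e$ and
\[
u(y+z)-u(y)\le u^\e(x+z)-u^\e(x)\quad\text{for all }z\in\R^n .
\]
For any $\eta>0$, the Taylor polynomial of the right-hand side plus $\eta|z|^2$ touches the left-hand side from above at $z=0$, in a small ball. If $u$ is a subsolution near $y$, we get $M_au^\e(x)\le g_a(y)+C\eta$ for all $a$. Hence $M_au^\e(x)\le g_a(y)$. In the same way, $\sup_a(M_au_\e(x)-g_a(y))\ge0$ at the corresponding points for $u_\e$, if $u$ is a supersolution near $y$.

By the equicontinuity of the $g_a$, the semiconvex function $w^\e:=\sum_i\theta_i\big(u^\e(\cdot+z_i)-u_\e(\cdot+z_*)\big)$ therefore satisfies
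\begin{equation}\label{ae}
\inf_aM_aw^\e(x)\le c+o(1)\quad\text{for almost every }x\in B_\eta(x_0),
\end{equation}
where $o(1)\to0$ as $\e,\eta\searrow0$.

Let $\eta<1$ and $\varphi_\eta(x):=\varphi(x)+\eta|x-x_0|^2/(1+|x-x_0|^2)$. If $\e$ is small, depending on $\eta$, the supremum of $w^\e-\varphi_\eta$ outside $B_\eta(x_0)$ is strictly smaller than its value at $x_0$. We now use Jensen's lemma \cite[Lemma~A.3]{CIL}, whose proof needs only such a gap between interior and boundary values. It gives an arbitrarily small vector $p$ and a point $x'\in B_\eta(x_0)$, at which $w^\e$ is twice differentiable and \eqref{ae} holds, such that $w^\e-\varphi_\eta-p\cdot(x-x_0)$ attains its maximum over $\overline B_\eta(x_0)$ at $x'$.

Multiply $p\cdot(x-x_0)$ by a fixed cutoff equal to $1$ in $B_1(x_0)$, and add the result to $\varphi_\eta$. If $p$ is small enough, we obtain a function $\widetilde\varphi$ such that $\|\widetilde\varphi-\varphi\|_{C^2(\R^n)}\le C\eta$ and $w^\e-\widetilde\varphi$ has a global maximum at $x'$. Then $M_a'w^\e(x')\ge M_a'\widetilde\varphi(x')$ for all $a$, and \eqref{ae} gives
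\[
\inf_aM'_a\varphi(x')+Jw^\e(x')\le c+o(1).
\]
The functions $M_a'\varphi$ are uniformly Lipschitz, $Jw$ is continuous, and $Jw^\e\to Jw$ uniformly. Letting $\e\searrow0$ and then $\eta\searrow0$, we obtain \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{dB} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005), 46--69.

\bibitem{CDV} X. Cabr\'e, S. Dipierro, and E. Valdinoci, \emph{The Bernstein technique for integro-differential equations}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 1597--1652.

\bibitem{CS1} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem{CS2} L. Caffarelli and L. Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. (2) \textbf{174} (2011), 1163--1187.

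\bibitem{CRT} A. Ciomaga, A. Rodriguez-Paredes, and E. Topp, \emph{$C^{\sigma+\alpha}$ regularity for fractional Hamilton--Jacobi equations, and rates of convergence in periodic homogenization}, arXiv:2610.16211.

\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DK} H. Dong and S. Kim, \emph{Partial Schauder estimates for second-order elliptic and parabolic equations}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 481--500.

\bibitem{Dy} F. J. Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. \textbf{3} (1962), 1191--1198.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

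\bibitem{JX} T. Jin and J. Xiong, \emph{Schauder estimates for nonlocal fully nonlinear equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1375--1407.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{Mou} C. Mou, \emph{Semiconcavity of viscosity solutions for a class of degenerate elliptic integro-differential equations in $\R^n$}, Indiana Univ. Math. J. \textbf{65} (2016); arXiv:1503.03126.

\bibitem{Ol} G. Olshanski, \emph{Projections of orbital measures, Gelfand--Tsetlin polytopes, and splines}, J. Lie Theory \textbf{23} (2013), 1011--1022.

\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre, and M. Weidner, \emph{Semiconvexity estimates for nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{78} (2025); arXiv:2306.16751.

\bibitem{Se} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 3571--3601.

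\end{thebibliography}

\end{document}
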